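\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}

\title{Random concave functions with periodic Hessians:\\ a short proof of the quadratic scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a random concave function on the equilateral lattice with a periodic hessian has a quadratic scaling limit. After a quadratic is subtracted, the functions with period $n$ and average hessian $-s$ form a polytope $P_n(s)$. For every $s\in(0,\infty)^3$ and $\eps_0>0$, we show that a uniformly random point of $P_n(s)$ has $\ell_\infty$ norm greater than $\eps_0n^2$ with probability at most $\exp(-cn^2)$ when $n$ is large. The proof takes place on a single finite torus and uses only classical convex geometry. It does not involve the surface tension, infinite volume limits or optimal transport.
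\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Littlewood-Richardson coefficients and hives}

A hive is a function on a triangular piece of the equilateral lattice whose piecewise linear extension is concave. By the work of Knutson and Tao \cite{KT1}, each Littlewood-Richardson coefficient counts the integer hives with certain boundary values. The real hives with given boundary values form a polytope, whose volume governs the spectrum of a sum of two random Hermitian matrices \cite{KT2,NS}. One would therefore like to know what a typical point of such a polytope looks like. We consider the version of this question in which the triangle is replaced by a torus.

\subsection{Overview}

The periodic model was introduced by Narayanan \cite{N1}. His main theorem states that a uniformly random point $X$ of the polytope $P_n(s)$, defined below, satisfies $\|X\|_{\ell_\infty}/n^2\to0$ in probability, provided that $s_0=s_1\le s_2$ or that the limit of $|P_n(\cdot)|^{1/(n^2-1)}$ satisfies a gradient condition near $s$. In \cite{N2} he obtained the bound $n^{7/4+\eps}$ under a related condition, and showed that the bound $o(n^2)$ holds wherever the surface tension is strictly convex. Narayanan and Vu \cite{NV} recently proved strict convexity everywhere, and hence the theorem for all $s$. Their route uses the existence of the surface tension, infinite volume limits, the pointwise ergodic theorem, the existence and regularity of optimal transport maps, and finally the conditional theorem of \cite{N2}.

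In Theorem~\ref{thm:main} we prove the result for all $s$, with an exponential bound, using none of these. There are three steps.
\begin{enumerate}
\item Fix $X$ outside a ball of large constant radius around a rhombus $e$. The possible values inside the ball form a polytope, and we show that this polytope usually contains a point where the constraint at $e$ is tight (Lemma~\ref{lem:tight}). When it does, its shape determines the conditional law of $\nabla^2X(e)$.
\item Polytopes of different shapes give a strict gain in the Brunn-Minkowski inequality. The gains from separated balls multiply, and this forces averages of $\nabla^2X$ to concentrate (Lemma~\ref{lem:moment}).
\item A local average of $X$ therefore has a small hessian, so it is small, and so is $X$.
\end{enumerate}

The closest earlier work is \cite{NV}. The idea that a finite modification can make any given constraint tight, so that the set of possible modifications determines the slack, appears there as equation (1.9), for infinite volume limits. Lemma~\ref{lem:tight} is a finite volume counterpart. As in \cite{NV}, we first make room and then add an explicit perturbation, but here the room comes from Jensen's inequality (Lemma~\ref{lem:room}) instead of ergodic theory. Conditioning on a thick boundary and averaging over a box are both used in \cite{N1}. The way we pass from the Pr\'ekopa-Leindler inequality to concentration is due to Maurey \cite{Maurey}; see also \cite{BL}. Our constant $c$ is not explicit, and we do not reprove the bound $n^{7/4+\eps}$ or strict convexity.

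\subsection{Preliminaries}

Let $\LL=\Z+\Z\omega\subseteq\mathbb C$, where $\omega=\exp(2\pi\imath/3)$, and let $\T_n=\LL/n\LL$. By a rhombus we mean the four vertices of two unit triangles with a common side; that side is its short diagonal. The set $E(\T_n)$ of the $3n^2$ rhombi of $\T_n$ splits into three translation classes $E_0,E_1,E_2$.

\begin{defn}[Discrete hessian]
For a rhombus $e$ with acute vertices $a,c$ and obtuse vertices $b,d$, put
\[
\nabla^2x(e)=x(a)+x(c)-x(b)-x(d).
\]
Given $s=(s_0,s_1,s_2)\in(0,\infty)^3$, write $s_e=s_i$ for $e\in E_i$. The \emph{slack} of $x$ at $e$ is $S_e(x)=s_e-\nabla^2x(e)$. A function $x:\T_n\to\R$ is \emph{admissible} if all its slacks are non-negative, and $P_n(s)$ is the set of admissible functions with sum zero.
\end{defn}

Thus $x$ is admissible exactly when adding a quadratic with hessian $-s$ makes it concave on $\LL$. The opposite sign convention for $\nabla^2$ replaces $P_n(s)$ by $-P_n(s)$, which does not affect the theorem.

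\medskip
\noindent\underline{Note on constants:} Since $P_n(ts)=tP_n(s)$, we may assume that $\min_is_i=1$. We write $\bar s=\max_is_i$. The letter $C$ denotes constants that depend only on $s$ and can change from line to line.

\subsubsection{Convex geometry}

A convex body is a compact convex set with non-empty interior, and $|K|$ is its volume. For convex bodies $K,K'\subseteq\R^N$, let
\[
D(K,K')=\ln\frac{\left|\frac12(K+K')\right|^2}{|K|\,|K'|}.
\]
We use the following classical facts \cite{Gardner,Schneider}.
\begin{itemize}
\item (Brunn-Minkowski) $D(K,K')\ge0$, with equality only if $K'$ is a translate of $K$.
\item (Pr\'ekopa-Leindler) If $f,g,\rho\ge0$ are integrable and $\rho(\frac{z+z'}2)^2\ge f(z)g(z')$ for all $z,z'$, then $(\int\rho)^2\ge\int f\int g$. In particular, marginals of logconcave functions are logconcave.
\item (John) Every convex body in $\R^N$ has an invertible linear image that contains a ball of radius $1$ and lies in a ball of radius $N$.
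\item (Blaschke) A uniformly bounded sequence of non-empty compact convex sets has a subsequence that converges in the Hausdorff metric. Volume is continuous under this convergence.
\end{itemize}

\section{Characteristics of the polytope $P_n(s)$}

\subsection{Bounds on the slope and the $\ell_\infty$ norm}

\begin{lem}\label{lem:sup}
Let $t>0$. Suppose that $x:\T_n\to\R$ has sum zero and that $\nabla^2x(e)\le t$ for all $e$. Then $|x(v)-x(v')|\le2tn$ for adjacent vertices $v,v'$, and $\|x\|_{\ell_\infty}\le2tn^2$.
\end{lem}
\begin{proof}
Let $v_0,v_1,v_2,v_3$ be consecutive neighbours of $v$. Adding the hessians at the rhombi with short diagonals $vv_1$ and $vv_2$ gives $x(v_0)-2x(v)+x(v_3)\le2t$. So, going around a lattice line of the torus, each of the $n$ increments of $x$ exceeds the preceding one by at most $2t$. Any two increments then differ by at most $2tn$. They sum to zero, which gives the first claim. The second follows because $x$ has sum zero and any two vertices are at most $n$ steps apart.
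\end{proof}

Hence $P_n(s)$ is a convex body in the space of functions with sum zero, and $0$ is an interior point. From now on, $X$ is uniformly distributed on $P_n(s)$.

By translation invariance $\E X$ is a constant function, so $\E X=0$ and $\E S_e(X)=s_e$. The function $t\mapsto\p[S_e(X)\ge t]$ is logconcave, equals $1$ at $0$, and is at most $\frac12$ at $2s_e$. It is therefore at most $2^{-t/(2s_e)}$ for $t\ge2s_e$, and so
\begin{equation}\label{eq:second}
\E\,S_e(X)^2\le C.
\end{equation}

\subsection{Projections onto a small set of vertices}

\begin{lem}\label{lem:room}
Let $\Gamma\subsetneq\T_n$ consist of $N\geq1$ vertices, and let $0<\eta<1$. With probability at least $1-\eta N$, there is a function that agrees with $X$ on $\Gamma$ and has slack at least $\eta$ at every rhombus.
\end{lem}
\begin{proof}
The restriction $Z=X|_\Gamma$ has mean $0$ and a bounded logconcave density $\rho$, supported on the projection $\Omega\subseteq\R^\Gamma$ of $P_n(s)$. Jensen's inequality gives $\E\ln\rho(Z)\le\ln\rho(0)$. By logconcavity and a second use of Jensen's inequality,
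\[
\int_\Omega\rho((1-\eta)z)\,dz\ \ge\ \int_\Omega\rho(z)^{1-\eta}\rho(0)^\eta\,dz\ =\ \E\exp\big(\eta\ln\rho(0)-\eta\ln\rho(Z)\big)\ \ge\ 1.
\]
Changing variables, $\p[Z\in(1-\eta)\Omega]\ge(1-\eta)^N\ge1-\eta N$. On this event $Z$ is the restriction of a point of $(1-\eta)P_n(s)$, and such a point has slack at least $\eta s_e\ge\eta$ at every $e$.
\end{proof}

\subsection{Making one constraint tight}

For $r\ge4$, let $A_r$ be the annulus $\{v\in\LL: r<|v|<4r\}$.

\begin{lem}\label{lem:phi}
There is an absolute constant $C_0\geq 1$ with the following property. If $e$ is a rhombus of $\LL$ with an acute vertex at $0$ and $r\ge4$, then there is a function $\phi_r$ supported in $\{|v|<3r\}$ such that $\nabla^2\phi_r(e)=1$ and, for all $f\ne e$,
\[
\nabla^2\phi_r(f)\le
\begin{cases}
C_0/r&\text{if }f\subseteq A_r,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}
\begin{proof}
The hessian of $\one_{\{0\}}$ equals $1$ at the six rhombi with an acute vertex at $0$, and is non-positive elsewhere. The short diagonals of these rhombi are the sides of the unit hexagon around $0$. They lie on six distinct lattice lines $\{\ell_j=1\}$, $0\le j\le5$, where the $\ell_j$ are linear and $j=0$ corresponds to $e$. The hessian of $\max(\ell_j-1,0)$ equals $1$ at the rhombi whose short diagonal lies on $\{\ell_j=1\}$, and $0$ at all others. Therefore
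\[
\phi=\one_{\{0\}}-\sum_{j=1}^5\max(\ell_j-1,0)
\]
satisfies $\nabla^2\phi(e)=1$ and $\nabla^2\phi(f)\le0$ for $f\ne e$.

Fix a smooth $\chi:\mathbb C\to[0,1]$ that equals $1$ for $|v|\le2$ and $0$ for $|v|\ge3$. Put $\chi_r(v)=\chi(v/r)$ and $\phi_r=\chi_r\phi$. A rhombus has diameter less than $2$, so on a rhombus not contained in $A_r$ the function $\chi_r$ is identically $1$ or identically $0$. On $e$ it is $1$. If $f\subseteq A_r$ and $a$ is a vertex of $f$, then
\[
\nabla^2\phi_r(f)=\chi_r(a)\nabla^2\phi(f)+\phi(a)\nabla^2\chi_r(f)+\nabla^2\big[(\chi_r-\chi_r(a))(\phi-\phi(a))\big](f).
\]
The first term is non-positive. Since $\phi$ is Lipschitz, the second is $O(r)\cdot O(r^{-2})$ and the third is $O(r^{-1})\cdot O(1)$.
\end{proof}

\begin{defn}
Let $R\ge2$. For each rhombus $e$ of $\T_n$, choose one of its acute vertices, and let $B_e$ be the set of vertices within distance $R$ of it. Let $m_e$ be the minimum of $S_e$ over all admissible functions that agree with $X$ outside $B_e$, and put
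\[
Y_e=\min\big(S_e(X)-m_e,\ R\big).
\]
\end{defn}

The functions in this minimum need not have sum zero. Note that $0\le Y_e\le S_e(X)$.

\begin{lem}\label{lem:tight}
For every $\eps>0$ there is an $R$ such that $\E Y_e\ge s_e-\eps$ for all $n>10R$ and all $e\in E(\T_n)$.
\end{lem}
\begin{proof}
Let $k\geq 2$ be an integer, and put $\delta=k^{-1/2}$ and $R=4^{k+1}$. Take the centre of $B_e$ as the origin, and identify the disc of radius $2R$ around it with the corresponding disc in $\LL$. We use the $k$ disjoint annuli $A_r$ with $r\in\{4,4^2,\dots,4^k\}$.

Let $\Gamma_r$ be the set of vertices within distance $2$ of one of the two circles bounding $A_r$. It has at most $Cr$ elements. Call $r$ \emph{good} if some function $y_r$ agrees with $X$ on $\Gamma_r$ and has all its slacks at least $\delta/r$. By Lemma~\ref{lem:room}, each $r$ fails to be good with probability at most $C\delta$. Let $J$ be the number of good $r$. By Markov's inequality, applied to $k-J$ and to $S_e(X)$, the event
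\begin{equation}\label{eq:event}
J\ge\frac k2\qquad\text{and}\qquad S_e(X)\le\frac{\delta k}{2C_0}
\end{equation}
fails with probability at most $C\delta+C/(\delta k)\le Ck^{-1/2}$.

Suppose that \eqref{eq:event} holds. Put $t=S_e(X)/J\le\delta/C_0$ and
\[
x=X+\sum_{r\text{ good}}\Big((y_r-X)\one_{A_r}+t\phi_r\Big).
\]
Then $x=X$ outside $B_e$. Because $y_r=X$ on $\Gamma_r$, the function $(y_r-X)\one_{A_r}$ vanishes on every rhombus not contained in $A_r$. Lemma~\ref{lem:phi} now gives the following.
\begin{enumerate}
\item If $f\subseteq A_r$ for a good $r$, then $S_f(x)\ge S_f(y_r)-tC_0/r\ge0$.
\item For any other $f\ne e$, we have $S_f(x)\ge S_f(X)\ge0$.
\item $S_e(x)=S_e(X)-tJ=0$.
\end{enumerate}
So $x$ is admissible and $m_e=0$. As \eqref{eq:event} also implies $S_e(X)\le R$, we have $Y_e=S_e(X)$ on this event. By \eqref{eq:second} and the Cauchy-Schwarz inequality, $\E[S_e(X)-Y_e]\le Ck^{-1/4}$, which is at most $\eps$ for large $k$.
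\end{proof}

\section{Upper bounds on averages of the hessian}

\subsection{A gain in the Brunn-Minkowski inequality}

Given $R>0$, a convex body $K\subseteq\R^N$ and a non-zero linear functional $\ell$, let
\[
h_\ell(K)=\frac1{|K|}\int_K\min\Big(\ell(y)-\min_K\ell,\ R\Big)\,dy.
\]
This number lies in $[0,R]$ and is unchanged when $K$ is translated.

\begin{lem}\label{lem:gain}
Fix $N$, $R$ and $\eps>0$. If $\la>0$ is small enough, then for all convex bodies $K,K'\subseteq\R^N$ and all $\ell\neq0$,
\[
D(K,K')\ge\la\big(h_\ell(K')-h_\ell(K)-\eps\big).
\]
\end{lem}
\begin{proof}
If not, then since $D\ge0$ there are $K_j,K_j',\ell_j$ with
\[
h_{\ell_j}(K_j')-h_{\ell_j}(K_j)>\eps\qquad\text{and}\qquad D(K_j,K_j')\to0.
\]
These quantities are unchanged if we translate either body or make a linear change of coordinates. So we may assume that both bodies contain $0$ and, by John's theorem, that $K_j+K_j'$ contains a ball of radius $1$ and lies in a ball of radius $N$. Both bodies are subsets of $K_j+K_j'$, so they are uniformly bounded. Since $D(K_j,K_j')\to0$, the product of their volumes is bounded away from $0$.

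Pass to a subsequence along which $K_j\to K$, $K_j'\to K'$, $\ell_j/\|\ell_j\|\to\ell$ and $\|\ell_j\|\to\tau\in[0,\infty]$. Then $K$ and $K'$ are convex bodies with $D(K,K')=0$, so they are translates of each other. The indicator of $K_j$ converges to that of $K$ off the boundary of $K$. By dominated convergence,
\[
h_{\ell_j}(K_j)\to\frac1{|K|}\int_{\operatorname{int}K}\min\Big(\tau\big(\ell(y)-\min_K\ell\big),\ R\Big)\,dy,
\]
and likewise for $K_j'$. The two limits are equal, which is a contradiction.
\end{proof}

\subsection{An upper bound on exponential moments}

\begin{lem}\label{lem:moment}
For every $\eps>0$ there is a $\la>0$ such that, for all sufficiently large $n$ and all $F\subseteq E(\T_n)$,
\begin{equation}\label{eq:moment}
\E\exp\Big(\la\sum_{e\in F}\nabla^2X(e)\Big)\le\exp(3\la\eps|F|).
\end{equation}
\end{lem}
\begin{proof}
Take $R$ from Lemma~\ref{lem:tight} and let $n>10R$. The number $N$ of vertices in $B_e$ depends only on $R$. Take $\la\le\eps/R^2$ small enough for Lemma~\ref{lem:gain}.

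Suppose first that $F$ is non-empty and \emph{separated}, meaning that no rhombus meets both $B_e$ and $B_{e'}$ for distinct $e,e'\in F$. Choose a vertex $o$ outside all these balls, for instance an outer neighbour of one of them. Replacing $X$ by $X-X(o)$ changes neither $\nabla^2X$ nor the $Y_e$. We may therefore take $X$ to be uniform on the admissible functions that vanish at $o$.

Let $Z$ be the restriction of $X$ to the vertices outside $\{o\}\cup\bigcup_{e\in F}B_e$, and let $\Omega$ be the interior of its support, which is convex. Since $F$ is separated, the fiber over $z\in\Omega$ is a product $\prod_{e\in F}K_e(z)$. Here $K_e(z)\subseteq\R^{B_e}$ is the convex body cut out by the constraints at the rhombi that meet $B_e$. Consequently, $Z$ has a density $\rho$ that is proportional to $\prod_{e\in F}|K_e(z)|$ on $\Omega$ and vanishes elsewhere. Given $Z=z$, the variables $Y_e$, $e\in F$, are independent, and
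\[
\E[Y_e\mid Z=z]=h_{\ell_e}(K_e(z)),\qquad\text{where }\ell_e(y)=-\nabla^2y(e).
\]
Let $G(z)$ be the sum of these conditional means over $e\in F$.

The constraints are linear, so $K_e(\frac{z+z'}2)\supseteq\frac12(K_e(z)+K_e(z'))$. Applying Lemma~\ref{lem:gain} to each $e\in F$, we obtain for $z,z'\in\Omega$ that
\[
\rho\Big(\frac{z+z'}2\Big)^2\ge\rho(z)\rho(z')\exp\Big(\la\big(G(z')-G(z)-\eps|F|\big)\Big).
\]
The Pr\'ekopa-Leindler inequality turns this into
\[
\E\exp(-\la G(Z))\cdot\E\exp(\la G(Z))\le\exp(\la\eps|F|).
\]
By Jensen's inequality and Lemma~\ref{lem:tight}, the second factor is at least $\exp\big(\la\sum_{e\in F}(s_e-\eps)\big)$. Hence
\begin{equation}\label{eq:G}
\E\exp\Big(\la\sum_{e\in F}s_e-\la G(Z)\Big)\le\exp(2\la\eps|F|).
\end{equation}
Since $0\le Y_e\le R$ and $\la R^2\le\eps$, we have $\exp(-\la Y_e)\le1-\la Y_e+\la\eps$. Conditional independence and the inequality $1+u\le\exp(u)$ then give
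\begin{equation}\label{eq:Y}
\E\Big[\exp\Big(-\la\sum_{e\in F}Y_e\Big)\ \Big|\ Z\Big]\le\exp\big(-\la G(Z)+\la\eps|F|\big).
\end{equation}
As $\nabla^2X(e)=s_e-S_e(X)\le s_e-Y_e$, the bounds \eqref{eq:G} and \eqref{eq:Y} prove \eqref{eq:moment} for separated $F$.

For each $e$, the number of $e'$ such that $\{e,e'\}$ is not separated is less than some $q$ depending only on $R$. By greedy colouring, any $F$ is a disjoint union of $q$ separated sets, some possibly empty. H\"older's inequality now gives \eqref{eq:moment} for every $F$, with $\la/q$ in place of $\la$.
\end{proof}

\section{The quadratic scaling limit}

\begin{thm}\label{thm:main}
Let $s\in(0,\infty)^3$ and $\eps_0>0$, and let $X$ be uniformly distributed on $P_n(s)$. There is a constant $c=c(s,\eps_0)>0$ such that, for all sufficiently large $n$,
\[
p_n(s,\eps_0):=\p\big[\|X\|_{\ell_\infty}>\eps_0n^2\big]\le\exp(-cn^2).
\]
In particular, $\lim_{n\to\infty}p_n(s,\eps_0)=0$.
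\end{thm}
\begin{proof}
Choose $\eps\in(0,1)$ with $(8+4\bar s)\eps\le\eps_0$, and take $\la$ from Lemma~\ref{lem:moment}. Let $m=\lceil\eps n\rceil$ and
\[
\bar X(v)=\frac1{m^2}\sum_{0\le i,j<m}X(v+i+j\omega).
\]
By the first claim of Lemma~\ref{lem:sup},
\[
\|X-\bar X\|_{\ell_\infty}\le2(m-1)\cdot2\bar sn\le4\bar s\eps n^2.
\]
For each rhombus $e$, the number $\nabla^2\bar X(e)$ is the average of $\nabla^2X$ over $m^2$ distinct translates of $e$. By Lemma~\ref{lem:moment} and Markov's inequality, it exceeds $4\eps$ with probability at most $\exp(-\la\eps m^2)$. So, outside an event of probability at most $3n^2\exp(-\la\eps^3n^2)$, we have $\nabla^2\bar X(e)\le4\eps$ for every $e$. Since $\bar X$ has sum zero, Lemma~\ref{lem:sup} then gives $\|\bar X\|_{\ell_\infty}\le8\eps n^2$, and therefore $\|X\|_{\ell_\infty}\le\eps_0n^2$. The theorem follows with $c=\la\eps^3/2$.
\end{proof}

\end{document}
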